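\documentclass[aps,pra]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact and deterministic remote preparation of $n$-qubit states\\ with $n+O(1)$ classical bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{minipage}{430pt}

{\bf Abstract} Known protocols that remotely prepare an arbitrary $n$-qubit state exactly and with certainty send at least $2n$ classical bits in the worst case. This cost was conjectured to be necessary. In this paper the conjecture is disproved: $n+40$ bits and $O(n^2)$ Bell pairs suffice, whereas $n$ bits are needed by causality. The same cost prepares $n$ states of the form $\alpha|0\cdots0\rangle+\beta|1\cdots1\rangle$ with arbitrary complex coefficients. For a single such state, four messages are shown to be necessary with any finite-dimensional shared state, so the saving comes only from preparing several states jointly.\\

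\end{minipage}

Teleportation[1] transmits $n$ qubits by means of $n$ Bell pairs and $2n$ classical bits. In remote state preparation (RSP)[2-4] the sender Alice has a classical description of the state that the receiver Bob should obtain. For special families of states this knowledge halves the communication, but Lo[2] conjectured that general states are as costly as in teleportation. Bennett et al.[4] refuted the conjecture for the asymptotic average cost. They pointed out that it remained open in its worst-case form: can an exact protocol {\it always} send fewer than $2n$ bits?

The later results fall on both sides of this question. In 2003, Leung and Shor[5] proved that $2n$ bits are necessary for oblivious protocols, in which Bob learns nothing beyond one copy of the state. Hayashi et al.[6] removed obliviousness for one qubit and one shared Bell pair. In 2005, Bennett et al.[7] used $n$ Bell pairs and $n+\log n+2\log(1/\epsilon)+O(1)$ bits, with failure probability $\epsilon$. (Logarithms are to base 2.) In 2026, Kundu and Lalonde[8] reached $n+O(\log(1/\epsilon))$ bits with error $\epsilon$, and Lalonde[9] obtained an exact $n$-bit protocol for states with real amplitudes. For the class
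\begin{equation}
|P\rangle=\alpha|0\rangle^{\otimes m}+\beta|1\rangle^{\otimes m},\label{P}
\end{equation}
Zhang, Liu and Wang[10] observed that Bob can build the $m$ qubits from one by controlled-not (CNOT) gates. Their protocol uses one Bell pair and 0.5 bit on average, with silence counted as free. It succeeds with probability $1/2$ unless the coefficients are real or of equal modulus.

This paper determines the worst-case cost of exact and deterministic RSP for general complex coefficients. The cost is found exactly for one state (\ref{P}), and up to an additive constant for $n$ such states and for arbitrary $n$-qubit states.\\

{\bf Theorem 1.} {\it With any finite-dimensional shared state, exact and deterministic RSP of all states (\ref{P}) requires four messages.}\\

{\bf Theorem 2.} {\it Let $n\ge1$ and $0\le s\le n$ be integers. There is an exact and deterministic RSP protocol for all pure states of $n$ qubits that always sends at most $n+2s+40$ bits and uses $O(n^2/(s+1))$ Bell pairs.}\\

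Let us first fix the model. Write $\phi=|\phi\rangle\langle\phi|$ for the target state on $\mathbb C^d$. Alice performs a measurement that depends on $\phi$ and sends its outcome $\mu\in\{1,\dots,K\}$. Every signal counts as a message, including silence. Bob applies a channel $\Lambda_\mu$ that does not depend on $\phi$. His unnormalized conditional states $\sigma_\mu(\phi)\ge0$ add up to his reduced state $\rho$. The protocol is exact and deterministic if $\sum_\mu\Lambda_\mu(\sigma_\mu(\phi))=\phi$ for all $\phi$. Since $\phi$ is pure, this holds if and only if each $\sigma_\mu(\phi)$ has its range in the subspace
\begin{equation}
S_\mu(\phi)=\ker\Lambda_\mu^*(I-\phi),
\end{equation}
where $\Lambda_\mu^*$ is the adjoint map.

A Hermitian operator with range in $S_\mu(\phi)$ will be called {\it good} for the message $\mu$. Good operators form a real vector space, and $|X|$ is good whenever $X$ is. A good operator stays good when it is tensored with a Hermitian operator on a register that $\Lambda_\mu$ discards. If the shared state is maximally entangled, it suffices to find good operators $\Omega_\mu(\phi)\ge0$ with $\sum_\mu\Omega_\mu(\phi)=I$. Alice then measures the transposes $\Omega_\mu(\phi)^T$, which leaves Bob with $\sigma_\mu\propto\Omega_\mu$.

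The known causality bound[2,7] follows at once. For an orthonormal basis of targets $\phi_k$, the inequality $\sigma_\mu\le\rho$ gives $1\le\sum_\mu{\rm tr}[\phi_k\Lambda_\mu(\rho)]$, and summing over $k$ gives
\begin{equation}
K\ge d.\label{causal}
\end{equation}

We begin with a single state (\ref{P}). CNOT gates convert it to and from $\alpha|0\rangle+\beta|1\rangle$, so we may take $m=1$.\\

{\it Proof of Theorem 1.} Suppose that $K=3$, adding unused messages if necessary. Restrict Bob's space to the support $H$ of $\rho$. Let $V_\mu:H\to\mathbb C^2\otimes E_\mu$ be a Stinespring isometry of $\Lambda_\mu$. For the target $|\phi_z\rangle\propto|0\rangle+z|1\rangle$ we have
\begin{equation}
S_\mu(z)=\ker Q_\mu(z),\qquad Q_\mu(z)=\big[(\langle1|-z\langle0|)\otimes I\big]V_\mu .
\end{equation}
Since $V_\mu$ is injective, $S_\mu(z)\cap S_\mu(z')=0$ for $z\ne z'$. Below, $z$ and $z'$ avoid a finite set. The subspaces $S_\mu(z)$ and their sums then have constant dimensions and bases rational in $z$. We also use polarization: if $g_i,h_i$ are rational matrix functions and $\sum_i g_i(z)h_i(z)^\dagger=0$, then $\sum_i g_i(z)h_i(z')^\dagger=0$. This holds because $z$ and $\bar z$ are algebraically independent.

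(a) {\it Any two of the subspaces are complementary.} If $S_1(z)+S_2(z)\ne H$, some nonzero polynomial row vector $y(z)$ annihilates this sum. From $\rho=\sigma_1+\sigma_2+\sigma_3$ we get $y(z)\rho\,Q_3(z)^\dagger=0$, hence $y(z)\rho\,Q_3(z')^\dagger=0$. Two values of $z'$ force $y(z)\rho=0$, a contradiction. By symmetry, any two of the $S_\mu(z)$ span $H$. Each has dimension at most $\frac12\dim H$, because $S_\mu(z)\cap S_\mu(z')=0$. Therefore $\dim H=2k$, $\dim S_\mu(z)=k$, and any two are complementary.

(b) {\it The isometries are unitary.} Write $V_\mu S_\mu(z)=|\phi_z\rangle\otimes E(z)$, where $\dim E(z)=k$. For two values $z_1,z_2$ we have $V_\mu H=|\phi_{z_1}\rangle\otimes E(z_1)+|\phi_{z_2}\rangle\otimes E(z_2)$. Expanding a third $|\phi_z\rangle$ in $|\phi_{z_1}\rangle$ and $|\phi_{z_2}\rangle$ shows that $E(z)\subset E(z_1)\cap E(z_2)$. So these spaces coincide, and we may regard $V_\mu$ as a unitary onto $\mathbb C^2\otimes\mathbb C^k$. Identify $H$ with this space through $V_1$.

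(c) {\it The subspaces are related by a constant matrix.} By (a), $Q_3=C_1Q_1+C_2Q_2$ with invertible rational $k\times k$ matrices $C_1(z),C_2(z)$. Put $R_1=C_1Q_1$ and $R_2=C_2Q_2$. Since $(R_1+R_2)\sigma_3=0$, the matrix
$R_1\rho R_2^\dagger=R_1\sigma_3R_2^\dagger=-R_1\sigma_3R_1^\dagger$
is Hermitian. Polarization gives
\begin{equation}
R_1(z)\rho R_2(z')^\dagger=R_2(z)\rho R_1(z')^\dagger .\label{pol}
\end{equation}
Stacking $R_1(z')$ for two values of $z'$ gives an invertible $2k\times2k$ matrix. Hence (\ref{pol}) can be solved as $R_2(z)=R_1(z)T$ with $T$ constant. Substituting this in (\ref{pol}) and stacking again gives $\rho T^\dagger=T\rho$. Thus $\rho^{-1/2}T\rho^{1/2}$ is Hermitian, and $T$ is diagonalizable with real eigenvalues.

(d) {\it Contradiction.} From $R_2=R_1T$ and $Q_3=R_1(I+T)$, both $TV_2^\dagger$ and $(I+T)V_3^\dagger$ map $|\phi_z\rangle\otimes\mathbb C^k$ into itself. Three values of $z$ force both to lie in the algebra ${\cal A}$ of operators $I\otimes G$. Hence $TT^\dagger$ and $(I+T)(I+T)^\dagger$ lie in ${\cal A}$, and so does $(T-\lambda)(T-\lambda)^\dagger$ for every real $\lambda$. The kernel of the last operator is $\ker(T^\dagger-\lambda)$. Every eigenspace of $T^\dagger$ therefore has the form $\mathbb C^2\otimes E_\lambda$, and by (c) we get $T\in{\cal A}$. Then $R_2=R_1T$ vanishes on $S_1(z)=|\phi_z\rangle\otimes\mathbb C^k$, contrary to (a). $\Box$\\

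Teleporting one qubit and applying $m-1$ CNOT gates uses four messages, so Theorem 1 is tight.

We now turn to $n$ qubits and set $d=2^n$. The idea is to combine two imperfect schemes, each with $O(d)$ messages. One is a genuine measurement whose failure operator is very small in norm. The other never fails, but it is unphysical because its operators are not positive. The second scheme is applied to the failure operator of the first, and its negative parts are absorbed into the successful part.\\

{\it Step (1) The basic measurement.} This step is the protocol of Ref.[7], with the unitaries of Aubrun[11]. Theorem 1 of Ref.[11], with the constant 150 given there, states the following. For $0<\epsilon<1$ and $M\ge150\,d/\epsilon^2$ there are unitaries $U_1,\dots,U_M$ on $\mathbb C^d$ such that every state $\phi$ satisfies
\begin{equation}
\frac{1-\epsilon}{d}\,I\le\frac1M\sum_{i=1}^MU_i\phi U_i^\dagger\le\frac{1+\epsilon}{d}\,I.\label{rand}
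\end{equation}
Take $\delta=2^{-8-s}$, $\epsilon=\delta/2$ and $M=150\,d/\epsilon^2$. With $\gamma=d/[(1+\epsilon)M]$, the failure operator
\begin{equation}
F=I-\gamma\sum_iU_i\phi U_i^\dagger\qquad\text{obeys}\qquad0\le F\le\frac{2\epsilon}{1+\epsilon}\,I\le\delta I.
\end{equation}

{\it Step (2) Reducing the failure with a constant number of extra bits.} Give Bob $N$ copies of $\mathbb C^d$, called ports, as in the column method of Ref.[4]. Naming a successful port would cost $\log N$ bits. Instead, Alice names one of a fixed number $t$ of bases of an auxiliary register, and Bob finds the port by measuring in that basis.

Let $t=2^{14}$, $N=tq$ and $\omega=e^{2\pi i/N}$. For $j\in\mathbb Z_N$, let $P_j$ be the projector onto $q^{-1/2}\sum_{k=0}^{q-1}\omega^{jk}|k\rangle\in\mathbb C^q$. The $P_j$ with $j$ in one residue class modulo $t$ form a complete orthogonal measurement. In particular, $\sum_jP_j=tI$.\\

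{\bf Lemma.} {\it Let $\delta\le2^{-8}$. There are functions $x_j(f)\ge0$ and $0\le\eta(f)\le\delta^{N/8}$ of $f\in[0,\delta]^{N}$ such that $x_j$ does not depend on $f_j$ and}
\begin{equation}
\sum_j(1-f_j)\,x_j(f)\,P_j=(1-\eta(f))\,I.\label{lemma}
\end{equation}

{\it Proof.} We show that the identity can still be written in terms of the $P_j$ after a set of them is erased, and then average over a random erased set. The tools are Lagrange interpolation and the classical kernels of Fej\'er and de la Vall\'ee Poussin[12].

(a) {\it Differences are small.} Put $g_p(c)=\sum_{k=0}^{p-1}\omega^{ck}$ and $\Phi_p(c)=|g_p(c)|^2/(pN)$ for $c\in\mathbb Z_N$. For $p,|k|\le N/2$ we have $\sum_c\Phi_p(c)\omega^{ck}=\max(0,1-|k|/p)$. So $V=2\Phi_{2q}-\Phi_q$ satisfies $\sum_cV(c)\omega^{ck}=1$ for $|k|<q$. The matrix entries of $P_j$ are $\omega^{jk}/q$ with $|k|<q$. Hence $P_j=\sum_cV(c)P_{j+c}$, and
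\begin{equation}
P_{j+1}-P_j=\sum_cb(c)P_{j+c},\qquad b(c)=V(c-1)-V(c).\label{diff}
\end{equation}
By Parseval's identity, $\|g_p\|_2^2=pN$ and $\|g_p(\cdot-1)-g_p\|_2\le(2\pi p/N)\|g_p\|_2$. The Cauchy--Schwarz inequality then gives $\|\Phi_p(\cdot-1)-\Phi_p\|_1\le4\pi p/N$. Therefore
\begin{equation}
\|b\|_1\le20\pi/t<2^{-8}.
\end{equation}

(b) {\it Replacing one erased projector.} Call $D\subset\mathbb Z_N$ light if $|D|\le N/4$. For light $D$ and $l\in D$, let $h=h(l)$ be the least positive integer such that at least $h$ of the sites $l+1,\dots,l+2h$ lie outside $D$. It exists and is at most $N/4$. Let $l+a_1,\dots,l+a_h$ be the first $h$ such sites, with $1\le a_1<\dots<a_h\le2h$. The Lagrange coefficients $\lambda_i=\prod_{k\ne i}a_k/(a_k-a_i)$ satisfy
\begin{equation}
|\lambda_i|\le\frac{(2h)!/(h+1)!}{(i-1)!\,(h-i)!}=\binom{2h}{h-1}\binom{h-1}{i-1},\qquad\text{so}\qquad\sum_i|\lambda_i|\le\frac{8^h}{2}.
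\end{equation}
They reproduce the value at 0 of every polynomial of degree less than $h$. Consequently
\begin{equation}
1-\sum_i\lambda_i\zeta^{a_i}=(\zeta-1)^h\sum_{a=0}^hr_{l,a}\zeta^a\label{factor}
\end{equation}
for some real $r_{l,a}$. The coefficients on the left have absolute sum at most $8^h$. Those of $(1-\zeta)^{-h}$ up to order $h$ are at most $4^h$. Thus $|r_{l,a}|\le32^h$.

Substitute the shift $j\mapsto j+1$ for $\zeta$ in (\ref{factor}), apply the result to the sequence $P_j$, and use (\ref{diff}) $h$ times. This gives
\begin{equation}
P_l=\sum_j(L_{jl}+R_{jl})P_j,\qquad R_{jl}=\sum_{a=0}^hr_{l,a}\,b^{*h}(j-l-a).\label{replace}
\end{equation}
Here $b^{*h}$ is the $h$-fold convolution, $L_{l+a_i,\,l}=\lambda_i$, and the other $L_{jl}$ vanish. For $l\notin D$ put $L_{jl}=R_{jl}=0$. Grouping the columns according to $h(l)$, we find for every $j$ that
\begin{equation}
\sum_l|R_{jl}|\le\sum_{h\ge1}(h+1)\,32^h\|b\|_1^h\le\sum_{h\ge1}(h+1)8^{-h}=\frac{15}{49}<\frac13 .
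\end{equation}

(c) {\it Replacing all of them.} Let ${\bf 1}$ be the all-ones vector. By the last bound, $u={\bf 1}+Ru$ has a solution with $\frac12\le u_j\le\frac32$. Define $w_j(D)=u_j+(Lu)_j$ for $j\notin D$, and $w_j(D)=0$ for $j\in D$. The rows of $L$ indexed by $D$ vanish, so (\ref{replace}) gives
\begin{equation}
\sum_jw_j(D)P_j=\sum_j(u-Ru)_jP_j=tI,\qquad w_j(D)\ge\frac12-\frac32\sum_l|L_{jl}|\quad(j\notin D).\label{w}
\end{equation}
If $D$ is not light, put $w(D)=0$ and $L=0$.

(d) {\it Averaging.} Let $D$ contain each $l$ independently with probability $f_l$. Define
\begin{equation}
x_j(f)=t^{-1}\,\mathbb E[\,w_j(D)\mid j\notin D\,],\qquad\eta(f)=\Pr(|D|>N/4)\le2^N\delta^{N/4}\le\delta^{N/8}.
\end{equation}
Then $x_j$ does not depend on $f_j$, and $\mathbb E\,w_j=t(1-f_j)x_j$. Averaging the identity in (\ref{w}) gives (\ref{lemma}).

It remains to check that $x_j\ge0$. Conditioning on $j\notin D$ amounts to setting $f_j=0$, so $D$ is still light with probability at least $1/2$. If $l\in D$ and $h(l)=h$, then at least $h$ of the $2h-1$ sites $l,\dots,l+2h-2$ lie in $D$. This is clear for $h=1$, and it follows from minimality for $h\ge2$. Its probability is at most $(4\delta)^h/2$. For given $j$ and $h$, only $2h$ values of $l$ can have $L_{jl}\ne0$. Hence
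\begin{equation}
\mathbb E\Big[\sum_l|L_{jl}|\;\Big|\;j\notin D\Big]\le\sum_{h\ge1}2h\cdot\frac{8^h}{2}\cdot\frac{(4\delta)^h}{2}\le\frac12\sum_{h\ge1}h\,8^{-h}=\frac4{49}.
\end{equation}
By (\ref{w}), $t\,x_j\ge\frac14-\frac6{49}>0$. $\Box$\\

Let $H_1=\mathbb C^q\otimes(\mathbb C^d)^{\otimes N}$, and let $F_j$ be $F$ acting on port $j$. The $F_j$ commute, so they can be substituted for the $f_j$. The resulting operator $\hat x_j\ge0$ acts trivially on port $j$. For each message $\nu=(\kappa,i)$, with $\kappa\in\mathbb Z_t$ and $1\le i\le M$, put
\begin{equation}
\Theta_\nu=\sum_{j\equiv\kappa\ ({\rm mod}\ t)}P_j\otimes\big[\gamma\,(U_i\phi U_i^\dagger)_{{\rm port}\ j}\;\hat x_j\big]\ge0 .
\end{equation}
On receiving $\nu$, Bob measures $\{P_j:j\equiv\kappa\}$, applies $U_i^\dagger$ to the port $j$ that he finds, and outputs that port. Thus $\Theta_\nu$ is good. The sum over $i$ produces the factor $I-F_j$, so the Lemma yields
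\begin{equation}
\sum_\nu\Theta_\nu=I-W,\qquad0\le W\le\delta^{N/8}I.\label{small}
\end{equation}
This step uses $tM$ messages, however large $N$ is.\\

{\it Step (3) An exact decomposition with signs.} Let $B$ be the power of two with $M<B\le2M$. Let $H_2=\mathbb C^B\otimes\mathbb C^d$, with basis $|0\rangle,\dots,|B-1\rangle$ for the first factor. We construct at most $9M$ further messages, with good Hermitian operators $\Xi_\mu$ on $H_2$, such that
\begin{equation}
\sum_\mu\Xi_\mu=I,\qquad\sum_\mu\|\Xi_\mu\|\le A:=18\,dM^2.\label{signed}
\end{equation}

The first $d$ messages share out the corrections of teleportation among the blocks $|y\rangle\otimes\mathbb C^d$. Let $W_{yz}$, $0\le y,z<d$, be the Weyl unitaries, for which $\sum_{y,z}W_{yz}\phi W_{yz}^\dagger=dI$. On message $z$, Bob measures $y$ and applies $W_{yz}^\dagger$ if $y<d$. The operator
\begin{equation}
\Xi_z=\frac Bd\sum_{y<d}|y\rangle\langle y|\otimes W_{yz}\phi W_{yz}^\dagger
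\end{equation}
is good for this message. Write $\sum_z\Xi_z=\sum_{y<B}|y\rangle\langle y|\otimes(I-Z_y)$. The operators $I-Z_y$ are positive and add up to $BI$. Hence $\|Z_y\|\le B$ and $\sum_yZ_y=0$, which gives
\begin{equation}
I=\sum_z\Xi_z+\sum_{y=1}^{B-1}\big(|y\rangle\langle y|-|0\rangle\langle0|\big)\otimes Z_y.\label{split}
\end{equation}

Each term of the last sum is produced by four more messages. On $\mathbb C^M\otimes\mathbb C^d$ put $J=\sum_i|i\rangle\langle i|\otimes U_i$, and let $|+\rangle=M^{-1/2}\sum_i|i\rangle$. The map $\Gamma=M^{-1/2}\sum_iU_i|\phi\rangle\langle i|$ from $\mathbb C^M$ to $\mathbb C^d$ satisfies $\Gamma\Gamma^\dagger\ge I/(2d)$ by (\ref{rand}). Define
\begin{equation}
X_y=\Gamma^\dagger(\Gamma\Gamma^\dagger)^{-1}Z_y(\Gamma\Gamma^\dagger)^{-1}\Gamma,\qquad Y_y=J(X_y\otimes\phi)J^\dagger .
\end{equation}
Then $\|Y_y\|\le2dB$ and $\langle+|Y_y|+\rangle=\Gamma X_y\Gamma^\dagger=Z_y$.

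Since $B-2\ge M-1$, we can fix a map $O_y:\mathbb C^M\to\mathbb C^B$, independent of $\phi$, that kills $|+\rangle$ and sends its orthogonal complement isometrically into the orthogonal complement of $|0\rangle$ and $|y\rangle$. For $v\in\{0,y\}$ and either sign,
\begin{equation}
J_{y,v,\pm}=\big[(O_y\pm|v\rangle\langle+|)\otimes I\big]J
\end{equation}
is an isometry into $H_2$. On message $(y,v,\pm)$, Bob inverts this isometry on its range and discards $\mathbb C^M$. Off the range he outputs a fixed state. Thus $Y_{y,v,\pm}=J_{y,v,\pm}(X_y\otimes\phi)J_{y,v,\pm}^\dagger$ is good. The cross terms cancel between the two signs:
\begin{equation}
\tfrac12(Y_{y,v,+}+Y_{y,v,-})=(O_y\otimes I)Y_y(O_y\otimes I)^\dagger+|v\rangle\langle v|\otimes Z_y .
\end{equation}
The first term on the right does not depend on $v$. Put $\Xi_{y,y,\pm}=\frac12Y_{y,y,\pm}$ and $\Xi_{y,0,\pm}=-\frac12Y_{y,0,\pm}$. These four operators add up to the $y$th term of the last sum in (\ref{split}). Altogether there are $d+4(B-1)\le9M$ operators, each of norm at most $dB\le2dM$. This proves (\ref{signed}).\\

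{\it Step (4) Removing the signs.} Choose $q$ as the least power of two for which $\delta^{N/8}\le1/(A+1)$. Alice and Bob share a maximally entangled state whose local space is $H_1\otimes H_2$. Put $G=A^{-1}\sum_\mu|\Xi_\mu|$, so that $0\le G\le I$. For the messages $\nu$ of Step (2) and $\mu$ of Step (3), define
\begin{equation}
\Omega_\nu=\Theta_\nu\otimes(I-G),\qquad\Omega_\mu=W\otimes\Xi_\mu+\frac1A\,(I-W)\otimes|\Xi_\mu| .\label{povm}
\end{equation}
On a message $\nu$, Bob discards $H_2$ and decodes as in Step (2). On a message $\mu$, he discards $H_1$ and decodes as in Step (3). All the operators (\ref{povm}) are therefore good.

They are also positive. For $\Omega_\nu$ this is clear. If $w$ is an eigenvalue of $W$ and $\xi$ one of $\Xi_\mu$, the corresponding eigenvalue of $\Omega_\mu$ is
\begin{equation}
w\xi+\frac{1-w}{A}\,|\xi|\ge\frac{1-(A+1)w}{A}\,|\xi|\ge0 .
\end{equation}
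Finally, (\ref{small}) and (\ref{signed}) give
\begin{equation}
\sum_\nu\Omega_\nu+\sum_\mu\Omega_\mu=(I-W)\otimes(I-G)+W\otimes I+(I-W)\otimes G=I .
\end{equation}
So (\ref{povm}) is a complete measurement, and every outcome leaves Bob's output exactly in the state $\phi$.

We now count the resources. Since $M=150\cdot2^{18+2s}d$, the number of messages is
\begin{equation}
K\le(2^{14}+9)M<2^{\,n+2s+40}.
\end{equation}
Also $A+1\le2^{3n+4s+55}$, so the condition on $q$ holds once $N\ge8(3n+4s+55)/(8+s)$. Hence $N=O(n/(s+1))$. The shared state consists of $nN+\log q+\log B+n=O(n^2/(s+1))$ Bell pairs. This completes the proof of Theorem 2. $\Box$\\

A simpler variant does not need the Lemma and overtakes teleportation at smaller $n$. Take $\epsilon=1/3$ and $M=1350\,d$, so that $F\le I/2$. Replace Step (2) by $r=\lceil\log(A+1)\rceil$ ports tried in turn:
\begin{equation}
\Theta_{j,i}=F^{\otimes(j-1)}\otimes\gamma U_i\phi U_i^\dagger\otimes I^{\otimes(r-j)},\qquad W=F^{\otimes r}\le2^{-r}I .
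\end{equation}
Steps (3) and (4) then give $K\le(r+9)M$, that is, $n+\log n+O(1)$ bits. For $n=18$ we have $r\le80$ and $K\le120150\,d<2^{35}$. Thus 35 bits suffice where teleportation needs 36.

We can now return to the class (\ref{P}). To prepare $n$ such states, with arbitrary coefficients and arbitrary sizes $m$, Alice applies Theorem 2 to $\bigotimes_{k=1}^n(\alpha_k|0\rangle+\beta_k|1\rangle)$. Bob then expands each qubit by CNOT gates, as in Ref.[10]. The targets include $2^n$ orthogonal states, so (\ref{causal}) applies. {\it The least worst-case cost of preparing the $n$ states exactly and with certainty therefore lies between $n$ and $n+40$ bits.}\\

Table I: Protocols for $n$ states of the class (\ref{P}). Except for that of Ref.[10], they also prepare entangled $n$-qubit states. Bits are counted in the worst case unless stated otherwise, and $0<\theta\le1$ is arbitrary.\\

\begin{center}
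\tabcolsep 0.06 in
\begin{tabular}{lllll} \hline
Protocol & Amplitudes & Bell pairs & Classical bits & Result \\ \hline
Teleportation[1] & complex & $n$ & $2n$ & exact, certain \\
Zhang et al.[10], $n$ times & complex & $n$ & $n/2$ on average & success probability $2^{-n}$ \\
Bennett et al.[4] & complex & $2^{O(n)}$ & at least $2n$ & exact, certain \\
Bennett et al.[7] & complex & $n$ & $n+\log n+O(\log\frac1\epsilon)$ & failure probability $\epsilon$ \\
Kundu and Lalonde[8] & complex & $n$ & $n+O(\log\frac1\epsilon)$ & error $\epsilon$ \\
Lalonde[9] & real & $2^{O(n)}$ ($n$ consumed) & $n$ & exact, certain \\
This paper, $s=0$ & complex & $O(n^2)$ & $n+40$ & exact, certain \\
This paper, $s=\lfloor\theta n\rfloor$ & complex & $O(n/\theta)$ & $(1+2\theta)n+40$ & exact, certain \\ \hline
\end{tabular}
\end{center}

\vskip 0.3cm

Three points emerge from Table I.

$(p1)$ For complex amplitudes, the earlier protocols send fewer than $2n$ bits in the worst case only by allowing failure or error. The present protocol allows neither, and its cost is optimal up to an additive constant. By Ref.[5], it cannot be oblivious once it sends fewer than $2n$ bits.

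$(p2)$ For one qubit, Theorem 1 extends the bound of Ref.[6] from one Bell pair to every finite-dimensional shared state. Lo's conjecture in its worst-case form is thus true for $n=1$ and false for large $n$.

$(p3)$ The saving is paid for in entanglement, although $O(n)$ Bell pairs already suffice for any rate above one bit per qubit. Whether fewer than $d^2$ messages can suffice with exactly $n$ Bell pairs, the setting of Ref.[6], is not settled here. The constants have not been optimized, the unitaries in (\ref{rand}) come from a probabilistic existence proof, and no efficient circuit is claimed.

In summary, exact and deterministic remote preparation of an arbitrary $n$-qubit state, or of $n$ states $\alpha|0\cdots0\rangle+\beta|1\cdots1\rangle$, costs $n+O(1)$ classical bits in the worst case. This is asymptotically half the cost of teleportation, and polynomially many Bell pairs are enough to achieve it. For one state alone, two bits remain necessary with any finite-dimensional entanglement.\\

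\noindent {\bf References}

\noindent[1] C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres, W. K. Wootters, Phys. Rev. Lett. {\bf70} (1993) 1895.

\noindent[2] H. K. Lo, Phys. Rev. A {\bf62} (2000) 012313.

\noindent[3] A. K. Pati, Phys. Rev. A {\bf63} (2001) 014302.

\noindent[4] C. H. Bennett, D. P. DiVincenzo, P. W. Shor, J. A. Smolin, B. M. Terhal, W. K. Wootters, Phys. Rev. Lett. {\bf87} (2001) 077902.

\noindent[5] D. W. Leung, P. W. Shor, Phys. Rev. Lett. {\bf90} (2003) 127905.

\noindent[6] A. Hayashi, T. Hashimoto, M. Horibe, Phys. Rev. A {\bf67} (2003) 052302.

\noindent[7] C. H. Bennett, P. Hayden, D. W. Leung, P. W. Shor, A. Winter, IEEE Trans. Inform. Theory {\bf51} (2005) 56.

\noindent[8] S. Kundu, O. Lalonde, arXiv:2602.09428 (2026).

\noindent[9] O. Lalonde, arXiv:2606.10872 (2026).

\noindent[10] Z. J. Zhang, Y. M. Liu, D. Wang, arXiv:0708.2536 (2007).

\noindent[11] G. Aubrun, Commun. Math. Phys. {\bf288} (2009) 1103; arXiv:0805.2900.

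\noindent[12] A. Zygmund, {\it Trigonometric Series}, 2nd ed. (Cambridge University Press, 1959).

\end{document}
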